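\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\pol}[1]{\mathit{Pol}(#1)}
\newcommand{\bpol}[1]{\mathit{BPol}(#1)}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\veps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\lek}{\leqslant_k}
\newcommand{\lett}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of separation for dot-depth two}
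\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular languages, concatenation hierarchies, dot-depth, separation, covering}

\begin{document}

\begin{abstract}
A concatenation hierarchy is obtained from a class of regular languages, its basis, by taking polynomial and Boolean closures in turn. Place and Zeitoun proved that if the basis is finite, then level one has decidable separation and covering. Their theorem settles both problems for dot-depth two, and the membership algorithm for dot-depth three depends on it. Its proof is long, and it needs information on level $1/2$ that goes beyond the decidability of covering.

We give a short and elementary proof of the full theorem. The main step reduces covering for level one to plain \emph{separation} for level $1/2$ over a larger alphabet, whose new letters stand for instances of the covering problem itself. We also include a proof that the latter separation problem is decidable. Beyond basic facts on finite monoids, the only result used without proof is Simon's factorization forest theorem.
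\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent\textbf{Concatenation hierarchies.}
By the theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71}, one can decide whether a regular language is star-free or, equivalently, first-order definable. The dot-depth of Cohen and Brzozowski~\cite{CB71} measures how often one has to switch between concatenation and Boolean operations to describe such a language. The resulting hierarchy and its variant due to Straubing and Th\'erien~\cite{Str81,The81} both correspond to quantifier alternation in first-order logic~\cite{Tho82,PP86}. Computing the level of a given language has been a central problem of automata theory for fifty years.

Both are \emph{concatenation hierarchies}. Such a hierarchy starts from a class $\Cs$, called its basis. Level $1/2$ is the polynomial closure $\pol\Cs$, level one is the Boolean closure $\bpol\Cs$ of level $1/2$, and the two steps are then repeated. In both examples the basis is finite.

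\medskip\noindent\textbf{Separation.}
Recent progress on these hierarchies comes from two problems that generalize membership. \emph{Separation} asks whether some language of a given class contains one input language and avoids another. \emph{Covering}~\cite{PZ18a} extends the question to any finite number of inputs. For a finite basis $\Cs$, both are decidable for $\pol\Cs$~\cite{PZ17,Pla18}. Place and Zeitoun proved that $\bpol\Cs$ has decidable separation~\cite{PZ17}, and then reworked their argument to obtain covering as well~\cite{PZ21}. Through known transfer results, this applies to dot-depth two. It is also the input to their membership algorithm for dot-depth three~\cite{PZ26}.

We are not aware of any proof of this theorem later than~\cite{PZ21}, which is the one that~\cite{PZ26} refers to. That proof is written in the framework of rating maps and optimal imprints. It starts from a description of $\pol\Cs$-optimal imprints due to Place~\cite{Pla18}, which it needs even for rating maps that are not determined by their values on words. It extends this description to ``quasi-multiplicative'' rating maps, and applies it to an infinite sequence of nested ones.

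\medskip\noindent\textbf{Contributions.}
We prove the theorem of~\cite{PZ21} without this machinery. We show that $\bpol\Cs$-covering reduces to ordinary separation for level $1/2$, used as a black box, provided that the alphabet may grow.

To solve covering, it suffices to compute the \emph{pointlike tuples} of a morphism into a finite monoid. These are the tuples of values taken by words that $\bpol\Cs$ cannot tell apart. We introduce \emph{one new letter for each tuple}. A word over the enlarged alphabet then evaluates to a tuple. Call a set $S$ of tuples \emph{stable} if, for each $t\in S$ and each component of $t$, the old words with this component as their value cannot be separated at level $1/2$ from the words with value $t$ whose new letters come from $S$. We prove that the pointlike tuples form the greatest stable set. For one inclusion, we substitute words for the new letters. For the other, we contract tuples of factors into new letters. Each argument takes about half a page.

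Several ingredients have earlier sources. Describing the answer as a greatest fixpoint is the approach of~\cite{PZ17,PZ21}, and the algorithms of~\cite{PZ17} for levels $1/2$ and one already share a subprocedure (see~\cite{PZ18b}). The closest precedent for our reduction is~\cite{PZ22}, which treats bases of group languages by a greatest fixpoint that queries a separation oracle on auxiliary automata. Long alternating chains serve as obstructions to separation in~\cite{CMM13,PZ19b}. Lemma~\ref{lem:align} is a version for tuples of the weak concatenation principle of~\cite{PZ21}, with a shorter proof. Finally, the algorithm for level $1/2$ and the plan of its proof come from~\cite{PZ19b,PZ17,Pla18}. We prove it correct here so that no part of the difficulty is left to a citation. What is new is the reduction, Theorem~\ref{thm:carac}, and the proof of the main theorem that it provides.

\medskip\noindent\textbf{Organization.}
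Section~\ref{sec:prelims} fixes the terminology and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:frame} translates separation and covering into properties of words. In Section~\ref{sec:carac}, we state the reduction and deduce the main theorem. Section~\ref{sec:pol} solves separation for level $1/2$. The two directions of the reduction are proved in Sections~\ref{sec:sound} and~\ref{sec:comp}, which do not depend on Section~\ref{sec:pol}.

\section{Preliminaries}
\label{sec:prelims}

This section recalls the two decision problems and the facts on finite monoids that we use.

\subsection{Words, languages and classes}

Alphabets are finite, and $\veps$ is the empty word. A \emph{class} over an alphabet $A$ is a set of subsets of $A^*$. It is a \emph{Boolean algebra} if it contains $\emptyset$ and is closed under union and complement. It is \emph{quotient-closed} if, along with any language $L$, it contains $\{u\mid wu\in L\}$ and $\{u\mid uw\in L\}$ for all $w\in A^*$. A morphism $\alpha:A^*\to M$ \emph{recognizes} the languages $\alpha\inv(X)$ for $X\subseteq M$. Given finitely many regular languages, a product construction yields one morphism into a finite monoid that recognizes them all.

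Let $\Cs$ be a finite quotient-closed Boolean algebra. Belonging to the same languages of $\Cs$ is an equivalence of finite index on $A^*$. The members of $\Cs$ are the unions of its classes, and closure under quotients makes it a congruence. Thus $\Cs$ is the class of languages recognized by a single morphism $\eta:A^*\to N$ into a finite monoid. Conversely, the languages recognized by such a morphism form a finite quotient-closed Boolean algebra.

\subsection{Separation and covering}

Let $\Ds$ be a class. A language $L$ is \emph{$\Ds$-separable} from $L'$ if some $K\in\Ds$ satisfies $L\subseteq K$ and $K\cap L'=\emptyset$. For a finite set of languages $\Lb$, the pair $(L,\Lb)$ is \emph{$\Ds$-coverable} if there is a finite set $\Kb\subseteq\Ds$ whose union contains $L$ and each of whose members is disjoint from some member of $\Lb$. The problems \emph{$\Ds$-separation} and \emph{$\Ds$-covering} consist in deciding these properties for regular inputs. When $\Ds$ is closed under finite unions, separation is the case $\Lb=\{L'\}$ of covering.

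\subsection{Finite monoids}

An element $e$ of a monoid is \emph{idempotent} if $ee=e$. The subsets of a monoid $R$ form a monoid $2^R$ for the product $FF'=\{rr'\mid r\in F,\ r'\in F'\}$.

\begin{fact}\label{fct:ramsey}
For each finite monoid $Q$ there is $p\geq1$ such that, for all $q_1,\dots,q_p\in Q$, some product $q_i\cdots q_j$ with $1\leq i\leq j\leq p$ is idempotent.
\end{fact}

Indeed, color each pair $x<y$ in $\{0,\dots,p\}$ by $q_{x+1}\cdots q_y$. For large $p$, Ramsey's theorem gives a monochromatic triangle, and its color is idempotent. We also use the factorization forest theorem, for which no bound on the height is needed.

\begin{theorem}[Simon~\cite{Sim90}]\label{thm:simon}
Let $\gamma:B^*\to R$ be a morphism into a finite monoid. Define $U_0=B\cup\{\veps\}$ and
\[
U_{h+1}=U_hU_h\ \cup\bigcup_{e\in R,\ ee=e}\bigl(U_h\cap\gamma\inv(e)\bigr)^+ .
\]
Then $U_h=B^*$ for some $h\in\nat$.
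\end{theorem}

\section{Closure operations and main theorem}
\label{sec:main}

We now define the classes under study, and state the theorem and its main application.

\subsection{Closure operations}

The \emph{polynomial closure} $\pol\Cs$ of a class $\Cs$ over $A$ is generated from $\Cs$ by union and by the marked concatenations $(K,L)\mapsto KaL$, for $a\in A$. The Boolean algebra generated by $\pol\Cs$ is written $\bpol\Cs$.

Since we work with two alphabets, we specify bases by morphisms. Let $\theta:B^*\to N$ be a morphism into a finite monoid. We write $\pol\theta$ and $\bpol\theta$ for the two closures of the class of languages recognized by $\theta$. A \emph{$\theta$-class} is the preimage of an element of $N$, and $[u]$ is the $\theta$-class of a word $u$. A \emph{$\theta$-monomial of degree $d$} is a language
\[
D_0b_1D_1\cdots b_dD_d,
\]
where $D_0,\dots,D_d$ are $\theta$-classes and $b_1,\dots,b_d\in B$. There are finitely many monomials of each degree. Marked concatenation distributes over union, so $\pol\theta$ consists of the finite unions of monomials.

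\subsection{Main theorem}

Our goal is to prove the following result.

\begin{theorem}[Place and Zeitoun~\cite{PZ21}]\label{thm:main}
For every finite quotient-closed Boolean algebra $\Cs$, the class $\bpol\Cs$ has decidable separation and covering.
\end{theorem}

\subsection{Applications of the main theorem}

The passage to level two is the same as in~\cite{PZ21}. Level two of the Straubing-Th\'erien hierarchy equals $\bpol{\mathrm{AT}}$, where $\mathrm{AT}$ is the Boolean algebra generated by the languages $A^*aA^*$, which is finite and quotient-closed~\cite{PS85}. Moreover, separation and covering for dot-depth two reduce to the same problems for that level~\cite{PZ20}.

\begin{corollary}[\cite{PZ21}]
Level two of the Straubing-Th\'erien hierarchy and dot-depth two have decidable separation and covering.
\end{corollary}

\section{Framework: monomials and preorders}
\label{sec:frame}

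In this section, we express both problems by comparing words. The material is standard (see~\cite{PZ19a} for similar preorders), and we include the short proofs. Fix a morphism $\theta:B^*\to N$ into a finite monoid.

\subsection{Preorders}

For $k\in\nat$, write $u\lek v$ if every $\theta$-monomial of degree at most $k$ that contains $u$ also contains $v$. This is a preorder, and $u\lek v$ implies $\theta(u)=\theta(v)$. Write $u\sim_k v$ if $u\lek v$ and $v\lek u$. The equivalence $\sim_k$ has finite index and is refined by $\sim_{k+1}$.

\begin{lemma}\label{lem:basic}
Let $k\in\nat$.
\begin{enumerate}
\item If $u\lek v$ and $u'\lek v'$, then $uu'\lek vv'$.
\item There is $\hat k\in\nat$ such that every word $u$ lies in a monomial $K_u$ of degree at most $\hat k$ with $K_u\subseteq\{v\mid u\lek v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Marking $d$ positions of a word $u$ gives a decomposition $u=u_0b_1u_1\cdots b_du_d$, hence a monomial $[u_0]b_1[u_1]\cdots b_d[u_d]$. Every monomial of degree $d$ containing $u$ arises in this way. Since $[x]b[y]\subseteq[xby]$, marking more positions can only shrink the monomial.

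For (1), consider a marking of at most $k$ positions of $uu'$, with monomial $H$. It restricts to markings of $u$ and $u'$, whose monomials $K$ and $K'$ contain $v$ and $v'$ respectively. Since $[x][y]\subseteq[xy]$, we get $vv'\in KK'\subseteq H$.

For (2), choose a marking of at most $k$ positions of $u$ for each monomial of degree at most $k$ that contains $u$. Let $K_u$ be the monomial given by the union of these markings. It is included in all these monomials. We may take for $\hat k$ the product of $k$ by the number of monomials of degree at most~$k$.
\end{proof}

\subsection{Connection with separation and covering}

\begin{lemma}\label{lem:words}
Let $L,L',L_1,\dots,L_m\subseteq B^*$, with $m\geq1$.
\begin{enumerate}
\item $L$ is not $\pol\theta$-separable from $L'$ if and only if, for every $k$, there are $u\in L$ and $v\in L'$ with $u\lek v$.
\item $(L_1,\{L_2,\dots,L_m\})$ is not $\bpol\theta$-coverable if and only if, for every $k$, there are $w_1\in L_1,\dots,w_m\in L_m$ with $w_1\sim_k\cdots\sim_k w_m$.
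\end{enumerate}
\end{lemma}

\begin{proof}
(1) A separator is a union of monomials of degree at most some $k$, and for this $k$ there are no such $u,v$. Conversely, if there are no such $u,v$ for some $k$, then the union of the finitely many distinct monomials $K_u$, for $u\in L$, is a separator.

(2) Suppose that $\Kb$ shows the pair to be coverable. For large $k$, all members of $\Kb$ are unions of $\sim_k$-classes. There are then no such words, as a member containing $w_1$ would meet every $L_i$. Conversely, suppose that there are no such words for some $k$. The $\sim_k$-classes that meet $L_1$ belong to $\bpol\theta$ and cover $L_1$, and each of them misses one of $L_2,\dots,L_m$.
\end{proof}

\section{Characterization of $\bpol\Cs$-pointlike tuples}
\label{sec:carac}

We now present the reduction. Fix a finite quotient-closed Boolean algebra $\Cs$, given by a morphism $\eta:A^*\to N$. Fix also a morphism $\alpha:A^*\to M$ into a finite monoid and an integer $m\geq1$. Let $T$ be the product monoid $N\times M^m$. We write its elements $t=(t[0],t[1],\dots,t[m])$ and call them \emph{tuples}.

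\medskip\noindent\textbf{Pointlike tuples.}
A \emph{$k$-witness} of $t\in T$ is a sequence of words $w_1,\dots,w_m\in A^*$ such that
\[
w_1\sim_k\cdots\sim_k w_m,\qquad\text{and}\qquad \eta(w_i)=t[0],\quad\alpha(w_i)=t[i]\quad\text{for }1\leq i\leq m.
\]
Here $\sim_k$ is defined from $\eta$. Let $P_k$ be the set of tuples that have a $k$-witness, and let $P=\bigcap_kP_k$. Borrowing a term from semigroup theory (see~\cite{Alm99}), we call the elements of $P$ \emph{pointlike}. The sets $P_k$ decrease and $T$ is finite, so
\begin{equation}\label{eq:limit}
P=P_k\quad\text{for all large enough }k.
\end{equation}
We shall not need any bound on this $k$.

\medskip\noindent\textbf{Tuples as letters.}
Create a new letter $\lett t$ for each $t\in T$. For $S\subseteq T$, let $B_S=A\cup\{\lett t\mid t\in S\}$, and let $B=B_T$. Define a morphism $\beta:B^*\to T$ by
\[
\beta(a)=(\eta(a),\alpha(a),\dots,\alpha(a))\quad\text{for }a\in A,\qquad\qquad\beta(\lett t)=t\quad\text{for }t\in T.
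\]
Let $\theta:B^*\to N$ be the morphism $w\mapsto\beta(w)[0]$. It extends $\eta$.

\begin{remark}\label{rem:same}
On $A^*$, the morphisms $\theta$ and $\eta$ define the same preorders $\lek$. Indeed, a $\theta$-monomial containing a word of $A^*$ has all its marked letters in $A$, and the intersections with $A^*$ of the $\theta$-monomials with marked letters in $A$ are exactly the $\eta$-monomials, degree by degree. We therefore use a single notation for both.
\end{remark}

\noindent\textbf{Stable sets.}
We say that $S\subseteq T$ is \emph{stable} if, for every $t\in S$ and every $i\in\{1,\dots,m\}$,
\begin{equation}\label{eq:stable}
\alpha\inv(t[i])\ \text{ is not $\pol\theta$-separable from }\ \beta\inv(t)\cap B_S^*.
\end{equation}
Both languages are regular subsets of $B^*$, and the first one is included in $A^*$.

\begin{theorem}\label{thm:carac}
The set $P$ of pointlike tuples is the greatest stable subset of $T$.
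\end{theorem}

\begin{example}
Let $A=\{a,b\}$ and $\Cs=\{\emptyset,A^*\}$. The monoid $N$ is trivial, so we omit component~$0$, and the languages of $\pol\theta$ are closed under insertion of letters. Let $\alpha:A^*\to\{1,a,b\}$ send each nonempty word to its first letter, and let $m=2$ and $t=(a,b)$. The words $\lett ta$ and $\lett tb$ both have value $t$ under $\beta$, and they arise from $a$ and from $b$ by an insertion. Hence $\{t\}$ is stable, and $aA^*$ is not $\bpol\Cs$-separable from $bA^*$. The proof in Section~\ref{sec:sound} unfolds these two words into the chain $a\lek ba\lek aba\lek baba\lek\cdots$.
\end{example}

Before proving Theorem~\ref{thm:carac}, we combine it with the decidability of $\pol\theta$-separation (Theorem~\ref{thm:pol} below) to obtain the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat covering. Given an input $(L_1,\{L_2,\dots,L_m\})$, compute a morphism $\alpha:A^*\to M$ and sets $X_i\subseteq M$ with $L_i=\alpha\inv(X_i)$. By Lemma~\ref{lem:words}(2), the input is not $\bpol\Cs$-coverable if and only if every $P_k$ meets $N\times X_1\times\cdots\times X_m$. By~\eqref{eq:limit}, this holds if and only if $P$ meets that set. By Theorem~\ref{thm:pol}, we can test each subset of $T$ for stability. By Theorem~\ref{thm:carac}, the greatest subset that passes the test is $P$.
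\end{proof}

\begin{remark}
One need not try all subsets. Start from $S=T$ and repeatedly delete a tuple that violates~\eqref{eq:stable} for some $i$. Since $P$ is stable and~\eqref{eq:stable} is preserved when $S$ grows, no element of $P$ is ever deleted. The process thus ends with $S=P$, after at most $m|T|^2$ separation queries.
\end{remark}

\section{Separation for polynomial closures}
\label{sec:pol}

In this section, $\theta:B^*\to N$ is an arbitrary morphism into a finite monoid. We prove that $\pol\theta$-separation is decidable, using a variant of the least fixpoint of~\cite{PZ17,Pla18}.

\subsection{Statement}

Let $L,L'\subseteq B^*$ be regular. By a product construction, we compute a surjective morphism $\gamma:B^*\to R$ onto a finite monoid that recognizes $L$ and $L'$, together with a morphism $\pi:R\to N$ such that $\theta=\pi\circ\gamma$. For an idempotent $e\in R$, let
\[
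Z_e=\{z\in B^*\mid \pi(e)\,\theta(z)=\pi(e)\}.
\]
This is a submonoid of $B^*$ and a union of $\theta$-classes. Let $\Sat$ be the least subset of the monoid $R\times2^R$ with the following properties.
\begin{itemize}
\item \emph{Letters.} For $w\in B\cup\{\veps\}$, it contains $\bigl(\gamma(w),\gamma([\veps]w[\veps])\bigr)$.
\item \emph{Product.} If it contains $(r,F)$ and $(r',F')$, then it contains $(rr',FF')$.
\item \emph{Insertion.} If it contains an idempotent $(e,F)$, then it contains $(e,F\,\gamma(Z_e)\,F)$.
\end{itemize}
The set $\Sat$ is computed by applying these rules until nothing new appears.

\begin{theorem}\label{thm:pol}
The language $L$ is not $\pol\theta$-separable from $L'$ if and only if some $(r,F)\in\Sat$ satisfies $r\in\gamma(L)$ and $F\cap\gamma(L')\neq\emptyset$. Consequently, $\pol\theta$-separation is decidable, uniformly in $\theta$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:pol}}

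For $r\in R$, call a language $K$ \emph{$r$-safe} if $K\in\pol\theta$ and $\gamma(K)\subseteq F$ for some $(r,F)\in\Sat$. Call a language $U$ \emph{tame} if there is a finite set of languages $\Kb$ such that each $w\in U$ lies in a $\gamma(w)$-safe member of $\Kb$. We use one lemma for each direction.

\begin{lemma}\label{lem:polsound}
For every $(r,F)\in\Sat$ and $k\in\nat$, there is a word $u$ such that $\gamma(u)=r$ and $F\subseteq\{\gamma(v)\mid u\lek v\}$.
\end{lemma}

\begin{lemma}\label{lem:polcomp}
The language $B^*$ is tame.
\end{lemma}

The theorem follows from these lemmas. If a pair $(r,F)$ as in the statement exists, then Lemma~\ref{lem:polsound} provides, for every $k$, words $u\in L$ and $v\in L'$ with $u\lek v$. By Lemma~\ref{lem:words}(1), there is no separator. If no such pair exists, then every $r$-safe language with $r\in\gamma(L)$ is disjoint from $L'$. By Lemma~\ref{lem:polcomp}, finitely many of these languages cover $L$, and their union is a separator.

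\begin{proof}[Proof of Lemma~\ref{lem:polsound}]
We fix $k$ and use induction on the construction of $\Sat$. The only monomial containing $\veps$ is $[\veps]$, so $\veps\lek z$ for all $z\in[\veps]$. Lemma~\ref{lem:basic}(1) then settles the first rule, with $u=w$. It also settles the second rule, by concatenating the two words given by induction.

For the third rule, let $u$ be the word given by induction for the idempotent $(e,F)$. We claim that
\[
u^{k+1}\lek u^{k+1}\,z\,u^{k+1}\qquad\text{for all }z\in Z_e.
\]
Indeed, a marking of at most $k$ positions of $u^{k+1}$ avoids one copy of $u$, say the middle one in $u^i\cdot u\cdot u^j$, where $i+j=k$. Replace this copy by $u^{j+1}zu^{i+1}$, which has the same image $\pi(e)$ under $\theta$. The resulting word $u^{k+1}zu^{k+1}$ still belongs to the monomial of the marking, which proves the claim. By the claim and Lemma~\ref{lem:basic}(1),
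\[
F\,\gamma(Z_e)\,F=F^{k+1}\gamma(Z_e)F^{k+1}\subseteq\{\gamma(v)\mid u^{k+1}\lek v\}.
\]
Since $\gamma(u^{k+1})=e$, the word $u^{k+1}$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polcomp}]
First, $\pol\theta$ is closed under concatenation, a fact due to Arfi~\cite{Arf87}. It is enough to check that $DD'\in\pol\theta$ for two $\theta$-classes $D,D'$. This language is the union of the monomials $Db[y]$ with $b\in B$ and $by\in D'$, together with $D$ if $\veps\in D'$. By the product rule, it follows that the concatenation of an $r$-safe language and an $r'$-safe language is $rr'$-safe.

Tame languages are therefore closed under concatenation. They are clearly closed under finite unions and subsets, and $B\cup\{\veps\}$ is tame by the first rule. By Theorem~\ref{thm:simon}, it remains to show that $U^+$ is tame whenever $e\in R$ is idempotent and $U\subseteq\gamma\inv(e)$ is tame.

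Let $\Kb$ be a finite set of $e$-safe languages covering $U$. By Lemma~\ref{lem:polsound}, all words of an $e$-safe language have image $\pi(e)$ under $\theta$. Hence all products of members of $\Kb$ are included in the submonoid $Z_e$. Let $p$ be given by Fact~\ref{fct:ramsey} for the monoid $2^R$, and let $\Gb$ be the finite set of products of exactly $p$ members of $\Kb$.

We claim that $GZ_eG$ is $e$-safe for every $G\in\Gb$. It belongs to $\pol\theta$. Write $G=K_1\cdots K_p$ with $K_h\in\Kb$, and choose $(e,F_h)\in\Sat$ with $\gamma(K_h)\subseteq F_h$. Some product $F=F_i\cdots F_j$ is idempotent. Since $GZ_eG\subseteq K_1\cdots K_j\,Z_e\,K_i\cdots K_p$, we have
\[
\gamma(GZ_eG)\subseteq F_1\cdots F_{i-1}\,\bigl(F\,\gamma(Z_e)\,F\bigr)\,F_{j+1}\cdots F_p.
\]
By the product and insertion rules, the pair formed by $e$ and the right-hand side is in $\Sat$. This proves the claim.

Now, a word of $U^+$ lies in a nonempty product of members of $\Kb$. Group this product as $G_1\cdots G_q$, with $G_h\in\Gb$, followed by fewer than $p$ members of $\Kb$. If $q\geq1$, let $j$ be the last index with $G_j=G_1$. Then $G_1\cdots G_j$ equals $G_1$ if $j=1$, and is included in $G_1Z_eG_1$ otherwise. Repeat this with $G_{j+1}\cdots G_q$, in which $G_1$ no longer occurs. The process stops after at most $|\Gb|$ steps. Thus every word of $U^+$ lies in a nonempty product of at most $|\Gb|+p$ languages from
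\[
\Kb\ \cup\ \Gb\ \cup\ \{GZ_eG\mid G\in\Gb\}.
\]
There are finitely many such products, and all are $e$-safe. Since $U^+\subseteq\gamma\inv(e)$, it is tame.
\end{proof}

\section{Soundness in Theorem~\ref{thm:carac}}
\label{sec:sound}

We return to the notation of Section~\ref{sec:carac} and prove that every stable set is included in~$P$. Fix a stable set $S$ and $k\in\nat$. The following lemma builds chains that visit the components of a tuple in any prescribed order.

\begin{lemma}\label{lem:chains}
Let $n\in\nat$ and $i_1,\dots,i_n\in\{1,\dots,m\}$. For every $t\in S$, there are words $w_1\lek\cdots\lek w_n$ in $A^*$ such that $\eta(w_h)=t[0]$ and $\alpha(w_h)=t[i_h]$ for $1\leq h\leq n$.
\end{lemma}

We first deduce soundness. Let $t\in S$ and let $c$ be the number of $\sim_k$-classes of $A^*$. Apply the lemma to the sequence made of $c$ consecutive copies of $1,\dots,m$. A chain never returns to a $\sim_k$-class that it has left, so it changes class at most $c-1$ times. One of the $c$ blocks of $m$ words therefore lies within a single class, and this block is a $k$-witness of $t$. As $k$ is arbitrary, $t\in P$.

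\begin{proof}[Proof of Lemma~\ref{lem:chains}]
We use induction on $n$, for all $t\in S$ at once. There is nothing to prove for $n=0$. Let $n\geq1$. For each $s\in S$, induction applied to $i_2,\dots,i_n$ gives a chain $w_{s,2}\lek\cdots\lek w_{s,n}$. For $2\leq h\leq n$, let $\sigma_h:B_S^*\to A^*$ be the morphism that fixes the letters of $A$ and sends each $\lett s$ to $w_{s,h}$. For every $x\in B_S^*$, we have
\begin{equation}\label{eq:subst}
\eta(\sigma_h(x))=\theta(x),\qquad\alpha(\sigma_h(x))=\beta(x)[i_h],\qquad\sigma_2(x)\lek\cdots\lek\sigma_n(x).
\end{equation}
Indeed, these properties hold for letters and are preserved by concatenation, the last one by Lemma~\ref{lem:basic}(1).

Let $t\in S$. By~\eqref{eq:stable} and Lemma~\ref{lem:words}(1), there are $u\in A^*$ and $v\in B_S^*$ such that
\[
\alpha(u)=t[i_1],\qquad\beta(v)=t,\qquad u\lek v.
\]
In particular, $\eta(u)=\theta(v)=t[0]$. Let $w_1=u$, and $w_h=\sigma_h(v)$ for $2\leq h\leq n$. In view of~\eqref{eq:subst}, we only have to check that $u\lek\sigma_2(v)$ when $n\geq2$.

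Consider a $\theta$-monomial $D_0b_1D_1\cdots b_dD_d$ with $d\leq k$ that contains $u$. The letters $b_j$ occur in $u$, so they belong to $A$. Since $u\lek v$, we have $v=v_0b_1v_1\cdots b_dv_d$ with $v_j\in D_j$. Hence
\[
\sigma_2(v)=\sigma_2(v_0)\,b_1\,\sigma_2(v_1)\cdots b_d\,\sigma_2(v_d),
\]
and $\sigma_2(v_j)\in D_j$ by the first equality in~\eqref{eq:subst}. The monomial thus contains $\sigma_2(v)$.
\end{proof}

\section{Completeness in Theorem~\ref{thm:carac}}
\label{sec:comp}

Finally, we prove that $P$ is stable. We first show that equivalent words can be cut along a monomial into equivalent factors. We then replace these factors by new letters.

\subsection{Preliminary result}

\begin{lemma}\label{lem:align}
For all $d,k\in\nat$, there is $\ell\in\nat$ with the following property. Let $w_1\sim_\ell\cdots\sim_\ell w_m$ be words, one of which lies in a $\theta$-monomial $D_0b_1D_1\cdots b_nD_n$ with $n\leq d$. Then there are decompositions
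\[
w_i=w_{i,0}\,b_1\,w_{i,1}\cdots b_n\,w_{i,n}\qquad(1\leq i\leq m)
\]
such that, for each $j$, the words $w_{1,j},\dots,w_{m,j}$ lie in $D_j$ and are $\sim_k$-equivalent.
\end{lemma}

\begin{proof}
Let $\ell=d+(d+1)\hat k$, with $\hat k$ as in Lemma~\ref{lem:basic}(2). Consider the sequences $(u_0,\dots,u_n)\in D_0\times\cdots\times D_n$ such that $u_0b_1u_1\cdots b_nu_n$ is one of $w_1,\dots,w_m$. They form a finite nonempty set, which we preorder by $\lek$ componentwise. Choose a maximal element $(u_0,\dots,u_n)$.

With the notation of Lemma~\ref{lem:basic}(2), the language $K_{u_0}b_1K_{u_1}\cdots b_nK_{u_n}$ is a monomial of degree at most $\ell$. It contains one of the words $w_i$, hence all of them. So each $w_i$ has a decomposition as in the statement with $u_j\lek w_{i,j}$ for all $j$. In particular, $w_{i,j}\in D_j$. By maximality, $w_{i,j}\sim_k u_j$ for all $i$ and $j$.
\end{proof}

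\subsection{Completeness proof for Theorem~\ref{thm:carac}}

Let $t\in P$ and $i\in\{1,\dots,m\}$, and let $K\in\pol\theta$ contain $\alpha\inv(t[i])$. To establish~\eqref{eq:stable} for $S=P$, we have to find a word $v\in K\cap B_P^*$ with $\beta(v)=t$.

The language $K$ is a union of monomials of degree at most some $d$. By~\eqref{eq:limit}, we may choose $k$ with $P_k=P$. Let $\ell$ be given by Lemma~\ref{lem:align} for $d$ and $k$, and let $w_1,\dots,w_m$ be an $\ell$-witness of $t$. Since $\alpha(w_i)=t[i]$, the word $w_i$ lies in a monomial $D_0b_1D_1\cdots b_nD_n\subseteq K$ with $n\leq d$ and $b_1,\dots,b_n\in A$. Decompose $w_1,\dots,w_m$ as in Lemma~\ref{lem:align}, and let
\[
t_j=\bigl(\eta(w_{1,j}),\alpha(w_{1,j}),\dots,\alpha(w_{m,j})\bigr)\quad(0\leq j\leq n),\qquad\quad v=\lett{t_0}\,b_1\,\lett{t_1}\cdots b_n\,\lett{t_n}.
\]
The words $w_{1,j},\dots,w_{m,j}$ form a $k$-witness of $t_j$. Hence $t_j\in P_k=P$, and $v\in B_P^*$. Next, $\theta(\lett{t_j})=\eta(w_{1,j})$ gives $\lett{t_j}\in D_j$, so $v\in K$. Lastly, multiplying componentwise,
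\[
\beta(v)=t_0\,\beta(b_1)\,t_1\cdots\beta(b_n)\,t_n=\bigl(\eta(w_1),\alpha(w_1),\dots,\alpha(w_m)\bigr)=t.
\]
Thus $P$ is stable. Together with Section~\ref{sec:sound}, this proves Theorem~\ref{thm:carac}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Conclusion}
\label{sec:conc}

For a finite basis, covering for level one reduces to separation for level $1/2$ over a larger alphabet, with the monoid $N$ of the basis unchanged. The reduction uses only elementary properties of monomials. All reasoning on idempotents is confined to level $1/2$, where it is applied to ordinary regular languages. This gives a short proof of the theorem of Place and Zeitoun, and so shortens the route to separation for dot-depth two and to membership for dot-depth three.

It is natural to ask whether a similar reduction exists at higher levels. Our argument does not provide one as it stands. A new letter has to record the class, for the basis, of the factors that it replaces, and finitely many letters suffice only because the basis is finite.

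\end{document}
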